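\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\bar{\mathbb{Q}}_\ell}
\newcommand{\EEx}{\EE^\times}
\newcommand{\bk}{\bar{k}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CSiso}[1]{\CS(#1)_{/\mathrm{iso}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gt}{G^{\mathrm{true}}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tF}{\tilde{F}}
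\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title[The function-sheaf dictionary without commutativity]{The function-sheaf dictionary for characters of arbitrary smooth group schemes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the category of rank-one character sheaves on any smooth group scheme $G$ over a finite field $k$, extending a theorem of Cunningham and Roe on commutative group schemes.
We show that character sheaves are the same as Frobenius-equivariant central extensions of the abstract group $G(\bk)$.
We then construct a true commutator for $G$ and use it to find the kernel and the image of the trace of Frobenius.
For $G$ of finite type and sufficiently divisible extensions of $k$, the cokernel is a fixed subgroup of the third cohomology of the component group, and the whole of that group can occur.
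\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected commutative algebraic group over a finite field $k$. The Lang isogeny attaches a multiplicative rank-one local system on $G$ to each character of $G(k)$, and the trace of Frobenius inverts this construction \cite{Del}. Cunningham and Roe found what happens when $G$ is disconnected. They defined a category $\CS(G)$ of character sheaves and proved \cite[Thm.~3.6]{CR1} that, for every smooth \emph{commutative} group scheme $G$ with geometric component group $\pi$, there is an exact sequence
\begin{equation}\label{eq:CR}
0\longrightarrow \Hh^2(\pi,\EEx)^{\W}\longrightarrow \CSiso{G}\xrightarrow{\ \Tr_G\ } G(k)^*\longrightarrow 0 .
\end{equation}
Here $\W$ is the Weil group of $k$ and $G(k)^*=\Hom(G(k),\EEx)$.

The definition of $\CS(G)$ does not use commutativity. In this paper we find the sequence that replaces \eqref{eq:CR} for an arbitrary smooth group scheme. Both ends have to change: there is an \'etale group scheme of order $12$ with $\Hh^2(\pi,\EEx)=0$ whose trace map is neither injective nor surjective (Example~\ref{eg:12}).

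We begin by removing the geometry from the problem. The stalks of a character sheaf form a central extension of the abstract group $G(\bk)$, on which Frobenius acts (\S\ref{ssec:trace}). We prove that every such extension is algebraic, first for connected groups (\S\ref{sec:connected}) and then in general (\S\ref{ssec:comparison}).

\begin{theorem*}[Thm.~\ref{thm:comparison}]
For every smooth group scheme $G$ over $k$, passing to stalks gives an isomorphism
\[
S_G:\CSiso{G}\longrightarrow \Hh^2\bigl(G(\bk)\rtimes\W,\EEx\bigr).
\]
\end{theorem*}

Next, we construct (\S\ref{ssec:true}) a smooth group scheme $\Gt$ with a homomorphism $\partial:\Gt\to G$. Its identity component is a finite \'etale cover of $[G,G^0]$, and its component group is the non-abelian exterior square $\pi\wedge\pi$. For connected $G$ it is the true commutator of Drinfeld and Kamgarpour. We show (\S\ref{ssec:duality}) that $\CSiso{G}$ is exactly the character group of the hypercohomology group $\Hh^0(\W,\Gt\to G)$. Our main theorem follows.

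\begin{theorem*}[Thm.~\ref{thm:main}]
For every smooth group scheme $G$ over $k$ there is an exact sequence
\[
0\longrightarrow K(\pi)^*\longrightarrow \CSiso{G}\xrightarrow{\ \Tr_G\ } G(k)^*\longrightarrow Q(G)^*\longrightarrow 0,
\]
where
\[
K(\pi)=\ker\bigl(\Hh^1(\W,\pi\wedge\pi)\to \Hh^1(\W,\pi)\bigr),\qquad
Q(G)=\partial\bigl(\Gt(k)\bigr)/[G(k),G(k)].
\]
Thus a character of $G(k)$ comes from a character sheaf if and only if it is trivial on $\partial(\Gt(k))$.
\end{theorem*}

When $G$ is commutative, $\partial$ is trivial and we recover \eqref{eq:CR}. For other groups one might hope that \eqref{eq:CR} becomes exact once $k$ is large. We show (\S\ref{sec:basechange}) that this is true for connected groups and false in general, and we identify the missing term. Write $k_n$ for the extension of $k$ of degree $n$.

\begin{theorem*}[Thm.~\ref{thm:large} and Prop.~\ref{prop:optimal}]
Suppose that $\pi$ is finitely generated. There is a finite subgroup $O(G)\subseteq\Hh^3(\pi,\EEx)$ such that, for all sufficiently divisible $n$, there is an exact sequence
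\[
0\longrightarrow \Hh^2(\pi,\EEx)\longrightarrow \CSiso{G_{k_n}}\xrightarrow{\ \Tr\ } G(k_n)^*\longrightarrow O(G)\longrightarrow 0 .
\]
If $G$ is connected, the trace map is an isomorphism for all large $n$. Every finite group $\pi$ is the component group of an affine group $G$ with $O(G)=\Hh^3(\pi,\EEx)$.
\end{theorem*}

We do not make the threshold for $n$ explicit; it cannot be bounded in terms of $k$ and $\dim G$ (Example~\ref{eg:unipotent}). The main theorem also decides which quasicharacters of a smooth group scheme over a local ring of integers can be geometrized (\S\ref{ssec:quasi}).

\subsection*{Relation to other work}
The map $S_G$ was introduced in \cite[\S2.3]{CR1} and shown there to be bijective for commutative \'etale $G$. In the sequel \cite{CR2}, Cunningham and Roe split \eqref{eq:CR} and define a category of commutative character sheaves on any smooth group scheme. That category is equivalent to the one for the abelianization of $G$, and it accounts for the characters trivial on the rational points of the derived group. Our theorems describe all of $\CS(G)$, and their proofs do not use \eqref{eq:CR}.

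For connected $G$ it is known that $\Tr_G$ is injective and need not be surjective, and its image is known when $G$ is commutative or reductive; see \cite[Appendix~A]{Yun}, \cite[\S1.5]{BD} and \cite[\S2]{ST}. Those sources also use the Lang covering and Chebotarev's theorem, as we do in Proposition~\ref{prop:algebraic}. The true commutator and the stacky abelianization of a connected group were constructed by Kamgarpour \cite{Kam}, following a conjecture of Drinfeld, and the degree bound in Lemma~\ref{lem:C} is his argument. Our hypercohomology group is modelled on Borovoi's abelian cohomology of reductive groups \cite{Bor}. Classes of degree three attached to multiplicative local systems appear, for normalizers of tori, in \cite{LY}.

For linear groups and finite coefficients of order invertible in $k$, Friedlander and Mislin \cite{FM} compare the cohomology of $G(\bk)$ with that of the classifying stack in all degrees. Theorem~\ref{thm:comparison} concerns only degree two, but it includes torsion of order divisible by the characteristic, where the comparison fails without Frobenius (Remark~\ref{rem:frob}).

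\tableofcontents

\section{Definitions and recollections}

\subsection{Notations}\label{ssec:notation}

Fix a finite field $k$, an algebraic closure $\bk$, and a prime $\ell$ invertible in $k$. For a $k$-scheme $X$ we write $\bar X$ for its base change to $\bk$ and $F$ for the Frobenius endomorphism of $\bar X$. It permutes $X(\bk)$, and we identify $\W$ with the infinite cyclic group generated by $F$.

Throughout, $G$ is a smooth group scheme over $k$, with multiplication $m$ and identity component $G^0$. We put
\[
\Gamma=G(\bk),\qquad \Gamma^0=G^0(\bk),\qquad \pi=\Gamma/\Gamma^0 .
\]
The group $\pi$ may be infinite. A \emph{connected algebraic group} is smooth and of finite type; $G^0$ is one. An \emph{\'etale isogeny} is a finite \'etale homomorphism between connected algebraic groups. Its kernel is central.

For any group $A$ we write $A^*=\Hom(A,\EEx)$; this functor is exact on abelian groups. We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. Group homology has integer coefficients.

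Three standard facts will be used repeatedly.
\begin{itemize}
\item[(L)] (Lang.) For $g\in\Gamma$, the map $x\mapsto x^{-1}\cdot{}^gF(x)$ is surjective on $\Gamma^0$. (The usual proof applies, since $x\mapsto{}^gF(x)$ has zero differential.) For $g=1$ it is a $G^0(k)$-torsor under left translation. In particular, \emph{a homomorphism on $\Gamma^0$ that is invariant under some power of $F$ is trivial}.
\item[(C)] (Chebotarev.) Let $X$ be a smooth connected $k$-scheme of finite type. A torsor on $X$ under a finite constant abelian group, or a lisse sheaf of rank one, is trivial if, for every $n$, the Frobenius of $k_n$ acts trivially on its fibre at every point of $X(k_n)$.
\item[(U)] Two lifts of a morphism from a connected scheme through a finite \'etale cover are equal if they agree at one geometric point.
\end{itemize}

\begin{lemma}\label{lem:groups}
Let $H$ be a connected algebraic group.
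\begin{enumerate}
\item Let $Y\to H$ be a connected finite \'etale cover with a rational point $e$ above $1$. If the multiplication of $H$ lifts to a morphism $Y\times Y\to Y$ sending $(e,e)$ to $e$, then this lift makes $Y\to H$ an \'etale isogeny.
\item Suppose that $H$ is defined over $\bk$ and that $H(\bk)$ is a normal subgroup of an abstract group $\Delta$, every element of which acts on $H$ by a morphism. Then $\Delta$ is the group of points of a smooth $\bk$-group scheme with identity component $H$. A homomorphism from $\Delta$ to the points of a smooth $\bk$-group scheme is a morphism if its restriction to $H$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the associativity and unit axioms follow from (U). The map $(y,z)\mapsto(y,yz)$ is a morphism between connected finite \'etale covers of $H\times H$ of equal degree. It is therefore an isomorphism, which provides the inverse. In (2), transport the scheme structure of $H$ to its cosets, and use the formula $(ax)(by)=ab\cdot(b^{-1}xb)y$ and its analogue for inverses.
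\end{proof}

\subsection{Character sheaves}

We use \cite[Def.~1.1]{CR1} without the commutativity hypothesis, as in \cite{CR2}.

\begin{definition}
A \emph{character sheaf} on $G$ is a triple $\cL=(\bL,\mu,\phi)$ consisting of a rank-one $\EE$-local system $\bL$ on $\bar G$, an associative isomorphism $\mu:m^*\bL\to\bL\boxtimes\bL$, and an isomorphism $\phi:F^*\bL\to\bL$ compatible with $\mu$. Morphisms in the category $\CS(G)$ are maps of sheaves compatible with $\mu$ and $\phi$.
\end{definition}

Compatibility with $\mu$ forces a morphism to be zero on all stalks or on none, so every non-zero morphism is invertible. The isomorphism classes form a group $\CSiso{G}$ under tensor product. The \emph{trace of Frobenius} $\Tr_G(\cL)\in G(k)^*$ sends $g$ to the scalar by which $\phi$ acts on $\bL_g$.

\subsection{Equivariant extensions and the trace of Frobenius}\label{ssec:trace}

\begin{definition}
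Let $A$ be an abelian group. An \emph{equivariant extension} of $G$ by $A$ is a central extension of abstract groups $1\to A\to\tG\to\Gamma\to1$, together with an automorphism $\tF$ of $\tG$ that lifts $F$ and fixes $A$ pointwise. Its \emph{trace} is the homomorphism
\[
G(k)\to A,\qquad g\mapsto \tilde g^{-1}\tF(\tilde g),
\]
where $\tilde g$ is any lift of $g$. A \emph{splitting} is a homomorphic section that commutes with Frobenius.
\end{definition}

The construction $\tG\mapsto\tG\rtimes\W$ identifies the isomorphism classes of equivariant extensions, under Baer sum, with $\Hh^2(\Gamma\rtimes\W,A)$. The trace is additive for Baer sums. Replacing $\tF$ by $\tF^n$ gives an equivariant extension of $G_{k_n}$.

A character sheaf $\cL$ defines an equivariant extension $S_G(\cL)$ of $G$ by $\EEx$. Its elements above $x\in\Gamma$ are the isomorphisms $\xi:\bL_x\to\EE$, and for $\xi$ above $x$ and $\eta$ above $y$ we set
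\[
\xi\eta=(\xi\otimes\eta)\circ\mu_{x,y},\qquad \tF(\xi)=\xi\circ\phi_x .
\]
The trace of $S_G(\cL)$ is $\Tr_G(\cL)$, and $S_G$ takes tensor products to Baer sums.

\subsection{Exterior products}\label{ssec:exterior}

Let $\Delta'$ be a normal subgroup of a group $\Delta$. The \emph{exterior product} $\Delta\wedge\Delta'$ is the group generated by symbols $g\wedge x$, for $g\in\Delta$ and $x\in\Delta'$, subject to
\begin{equation}\label{eq:relations}
gg'\wedge x=({}^gg'\wedge{}^gx)(g\wedge x),\qquad
g\wedge xx'=(g\wedge x)({}^xg\wedge{}^xx'),\qquad x\wedge x=1 .
\end{equation}
The group $\Delta$ acts on it diagonally, and $g\wedge x\mapsto[g,x]$ defines a homomorphism $\partial$ to $\Delta'$. We need the following results of Miller \cite{Mil} and Brown and Loday \cite[\S\S2, 4]{BL}; see also \cite{Ell}.
\begin{itemize}
\item[(E1)] One has ${}^{\partial u}v=uvu^{-1}$ and ${}^gu=(g\wedge\partial u)u$. Hence $\ker\partial$ is central and fixed by $\Delta$.
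\item[(E2)] With $\Delta''=\Delta/\Delta'$, there is a natural exact sequence
\[
\Hh_3(\Delta)\to\Hh_3(\Delta'')\to\Delta\wedge\Delta'\xrightarrow{\ \iota\ }\Delta\wedge\Delta\to\Delta''\wedge\Delta''\to1 .
\]
\item[(E3)] A central extension $\tilde\Delta\to\Delta$ defines a homomorphism $\kappa:\Delta\wedge\Delta\to\tilde\Delta$, $g\wedge h\mapsto[\tilde g,\tilde h]$. If $\Delta=\Phi/R$ with $\Phi$ free and $\tilde\Delta=\Phi/[\Phi,R]$, then $\kappa$ is an isomorphism onto $[\tilde\Delta,\tilde\Delta]$. In particular, the kernel of $\partial$ on $\Delta\wedge\Delta$ is $\Hh_2(\Delta)$.
\end{itemize}
For abelian $\Delta$, the group $\Delta\wedge\Delta$ is the usual exterior square.

\section{Equivariant extensions of connected algebraic groups}\label{sec:connected}

In this section $G$ is connected and $A$ is any abelian group.

\subsection{Extensions with trivial trace}

\begin{proposition}\label{prop:injective}
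An equivariant extension of $G$ by $A$ with trivial trace has a unique splitting. Hence equivariant extensions with the same trace are isomorphic.
\end{proposition}

\begin{proof}
Two splittings differ by an $F$-invariant homomorphism $\Gamma\to A$, so uniqueness follows from (L). We prove existence by induction on $\dim G$.

Suppose first that $G$ has a connected normal algebraic $k$-subgroup $H$ with $0<\dim H<\dim G$. By induction there is a splitting $s$ over $H(\bk)$. Let $\tilde g\in\tG$ lie above $g\in G(k_n)$. Conjugation by $\tilde g$ commutes with $\tF^n$, so $h\mapsto\tilde g^{-1}s({}^gh)\tilde g$ is a splitting over $H_{k_n}$. By uniqueness over $k_n$ it equals $s$. Thus $s(H(\bk))$ is normal in $\tG$, and the quotient is an equivariant extension of $G/H$ whose pullback to $G$ is $\tG$. Its trace is trivial, because $G(k)\to(G/H)(k)$ is surjective by (L). It splits by induction, and so does $\tG$.

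If there is no such $H$, then $G$ is commutative or perfect. In the second case $G$ is affine by Chevalley's theorem, and its radical is trivial. So it remains to treat commutative and semisimple groups.

Let $G$ be commutative. For $y\in G(k_n)$, the map $x\mapsto[\tilde x,\tilde y]$ is an $F^n$-invariant homomorphism $\Gamma\to A$, so it is trivial. Hence $\tG$ is commutative, and $x\mapsto\tilde x^{-1}\tF(\tilde x)$ is a well-defined equivariant homomorphism $\Gamma\to\tG$. It kills $G(k)$, since the trace is trivial. It therefore factors through the Lang map $x\mapsto x^{-1}F(x)$, and the induced map is a splitting.

Let $G$ be semisimple, with simply connected cover $G^{\mathrm{sc}}$. By Steinberg's theorem \cite[Thms.~9 and 10]{St}, the group $G^{\mathrm{sc}}(\bk)$ is perfect and all its central extensions split. So the surjection $G^{\mathrm{sc}}(\bk)\to\Gamma$ has a unique lift $\sigma$ to $\tG$, and $\sigma F=\tF\sigma$ by uniqueness. Let $z$ lie in the kernel of the surjection, and write $z=y^{-1}F(y)$ using (L). The image of $y$ lies in $G(k)$, so $\tF$ fixes $\sigma(y)$, and $\sigma(z)=1$. Hence $\sigma$ descends to a splitting.
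\end{proof}

\subsection{Algebraicity}

\begin{proposition}\label{prop:algebraic}
Let $(\tG,\tF)$ be an equivariant extension of $G$ by $A$, and let $A_0$ be the finite image of its trace $\chi$. There is an \'etale isogeny $G'\to G$ over $k$, with constant kernel $A_0$, such that $(\tG,\tF)$ is isomorphic to the pushout of $(G'(\bk),F)$ along $A_0\hookrightarrow A$.
\end{proposition}

\begin{proof}
Let $G'\to G$ be the quotient of the Lang covering by $\ker\chi$. It is a connected $A_0$-torsor with a rational point $e$ above $1$. Let $\chi_n:G(k_n)\to A$ be the trace of $(\tG,\tF^n)$. We claim that $F^n$ acts by $\chi_n(g)$ on the fibre of $G'$ above $g\in G(k_n)$.

Write $g=x^{-1}F(x)$. Then $a=F^n(x)x^{-1}$ lies in $G(k)$, and $F^n$ acts on the fibre by $\chi(a)$. Choose a lift $\tilde x$ of $x$, and put $\tilde g=\tilde x^{-1}\tF(\tilde x)$ and $\tilde a=\tF^n(\tilde x)\tilde x^{-1}$. Then
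\[
\tF(\tilde a)=\tF^n(\tilde x\tilde g)\,(\tilde x\tilde g)^{-1}=\chi_n(g)\,\tilde a .
\]
So $\chi(a)=\chi_n(g)$, as claimed.

Each $\chi_n$ is a homomorphism. By (C), the torsor $m^*G'$ on $G\times G$ is therefore the sum of the pullbacks of $G'$ along the two projections. This gives a lift $G'\times G'\to G'$ of $m$, equivariant for $A_0$ in each variable, which we normalize to send $(e,e)$ to $e$. By Lemma~\ref{lem:groups}, $G'\to G$ is an \'etale isogeny with kernel $A_0$. The claim for $n=1$ shows that $G'(\bk)$ has trace $\chi$, and Proposition~\ref{prop:injective} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H'\to H$ be an \'etale isogeny and $f:G\to H$ a homomorphism, both over $k$. Every abstract homomorphism $f':\Gamma\to H'(\bk)$ that lifts $f$ and commutes with $F$ is a morphism.
\end{lemma}

\begin{proof}
After extending $k$ we may assume that the kernel of the isogeny is constant. For $g\in G(k_n)$, the point $f'(g)$ is fixed by $F^n$. So the torsor $f^*H'$ is trivial by (C), and $f$ lifts to a $k$-morphism $f'':G\to H'$ with $f''(1)=1$. This is a homomorphism by (U). The ratio of $f'$ and $f''$ is an $F$-invariant homomorphism into the central kernel, so it is trivial by (L).
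\end{proof}

\section{Character sheaves on smooth group schemes}

We now return to an arbitrary smooth group scheme $G$ over $k$.

\subsection{From character sheaves to group cohomology}\label{ssec:comparison}

\begin{theorem}\label{thm:comparison}
The functor $S_G$ is an equivalence from the groupoid of character sheaves on $G$ to the groupoid of equivariant extensions of $G$ by $\EEx$. In particular,
\[
\CSiso{G}\cong\Hh^2(\Gamma\rtimes\W,\EEx),\qquad \Aut(\cL)\cong(\pi^*)^{\W}\quad\text{for all }\cL\in\CS(G).
\]
\end{theorem}

\begin{proof}
The functor is faithful, since maps of sheaves are determined by their stalks. It is monoidal, so for fullness it suffices to show that every splitting $(\xi_x)_{x\in\Gamma}$ of $S_G(\cL)$ comes from a map of sheaves $\bL\to\EE$.

The splitting shows that the trace of $\cL$ is trivial over every $k_n$. The Weil sheaf $\cL|_{G^0}$ is a character of $\pi_1(\bar G^0,1)\rtimes\W$, and it is trivial on $\W$ because the trace at $1$ is trivial. So it extends continuously to $\pi_1(G^0,1)$, and it is trivial by (C). Choose a trivialization $\rho$ of this Weil sheaf with $\rho_1=\xi_1$. It is compatible with $\mu$ at $(1,1)$, hence on the connected scheme $\bar G^0\times\bar G^0$. The uniqueness in Proposition~\ref{prop:injective} gives $\rho_x=\xi_x$ for $x\in\Gamma^0$. For fixed $g\in\Gamma$, the formula $\xi_{gx}=(\xi_g\otimes\rho_x)\circ\mu_{g,x}$ now shows that $\xi$ is a map of sheaves on $g\bar G^0$.

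For essential surjectivity, let $(\tG,\tF)$ be an equivariant extension, and let $\tG^0$ be the preimage of $\Gamma^0$. Proposition~\ref{prop:algebraic} gives an \'etale isogeny $G'\to G^0$ with kernel $A_0\subset\EEx$, and an equivariant embedding $G'(\bk)\subset\tG^0$ with $\tG^0=\EEx\cdot G'(\bk)$. By (L),
\[
G'(\bk)=\{y^{-1}\tF^n(y): y\in\tG^0\}\qquad\text{for every }n\geq1 .
\]
If $\tilde g\in\tG$ lies above $G(k_n)$, then conjugation by $\tilde g$ commutes with $\tF^n$. It therefore preserves $G'(\bk)$, and it acts on $\bar G'$ by a morphism, by Lemma~\ref{lem:rigid} over $k_n$. By Lemma~\ref{lem:groups}, $\tG$ is the group of points of a smooth $\bk$-group scheme $\tilde G$, and both $\tF$ and $\tilde G\to\bar G$ are morphisms.

The map $\tilde G\to\bar G$ is a torsor under the discrete group $\EEx$. Over each component it is induced from a translate of the finite $A_0$-torsor $\bar G'$. Let $\bL$ be the associated rank-one local system, whose local sections are the locally constant functions $f$ on the torsor with $f(ay)=af(y)$ for $a\in\EEx$. The multiplication of $\tilde G$ induces $\mu$, and $\tF$ induces $\phi$. Evaluation of functions at points identifies $(\tG,\tF)$ with $S_G(\bL,\mu,\phi)$.

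Finally, the automorphisms of an equivariant extension are the $F$-invariant characters of $\Gamma$. These factor through $\pi$ by (L).
\end{proof}

\begin{remark}\label{rem:frob}
Frobenius is essential here. Non-zero alternating forms on the $\mathbb{F}_p$-vector space $\bk$, where $p$ is the characteristic, give non-commutative central extensions of $\mathbb{G}_a(\bk)$ by $\ZZ/p\ZZ$. None of them is algebraic, since an algebraic commutator map $\mathbb{G}_a\times\mathbb{G}_a\to\ZZ/p\ZZ$ is constant.
\end{remark}

\subsection{The true commutator}\label{ssec:true}

Let $c:G\times G^0\to G^0$ be the commutator map. A \emph{word} is a morphism
\[
X_1\times\dots\times X_r\to\bar G^0,\qquad (x_1,\dots,x_r)\mapsto c(x_1)^{\pm1}\cdots c(x_r)^{\pm1},
\]
where the $X_i$ are connected components of $\bar G\times\bar G^0$. The image of $c$ on each component contains $1$. By \cite[I.2.2]{Borel}, $[\Gamma,\Gamma^0]$ is the group of points of a connected algebraic group $D=[G,G^0]$, and some word maps onto $\bar D$. The group $D$ is defined over $k$, being Galois-stable.

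A \emph{commutator cover} is an \'etale isogeny $C'\to\bar D$ to which $c$ lifts. By (U), there is then a unique lift $\{\,,\}$ with $\{g,1\}=1$ for all $g\in\Gamma$.

\begin{lemma}\label{lem:C}
There is a largest commutator cover $C\to\bar D$. It is defined over $k$, as is $\{\,,\}$. The rule $g\wedge x\mapsto\{g,x\}$ defines a surjective homomorphism $\Gamma\wedge\Gamma^0\to C(\bk)$ that commutes with $F$.
\end{lemma}

\begin{proof}
Fix a surjective word $X\to\bar D$. It lifts to a dominant map to any commutator cover. So the degree of such a cover is at most the degree of the algebraic closure of $\bk(D)$ in $\bk(X)$, which is finite. The identity component of the fibre product of two commutator covers is again one. Hence a commutator cover $C$ of maximal degree dominates all the others. By (U) it is unique up to unique isomorphism, so it descends to $k$ together with $\{\,,\}$.

The two sides of each relation in \eqref{eq:relations} define lifts to $C$ of the same morphism to $D$. They agree when the variables in $G^0$ equal $1$, so they agree everywhere by (U). The image of the resulting homomorphism contains a dense open subset of $C$, so it is all of $C(\bk)$.
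\end{proof}

Let $N$ be the kernel of $\Gamma\wedge\Gamma^0\to C(\bk)$. It lies in $\ker\partial$, so it is central and fixed by $\Gamma$. The group $N$ can be infinite, but the next result shows that it satisfies Lang's theorem.

\begin{proposition}\label{prop:N}
We have $(F-1)N=N$.
\end{proposition}

\begin{proof}
Put $A=N/(F-1)N$. Then $E=(\Gamma\wedge\Gamma^0)/(F-1)N$ is an equivariant extension of $C$ by $A$. Let $C'\to C$ be the \'etale isogeny attached to it by Proposition~\ref{prop:algebraic}.

For $g\in G(k_n)$ and $x\in G^0(k_n)$, the element $g\wedge x$ of $E$ lies above $\{g,x\}$ and is fixed by $F^n$. So $F^n$ acts trivially on the fibre of $C'$ above $\{g,x\}$. Applying (C) to each component of $G\times G^0$, we see that $\{\,,\}$ lifts to $C'$. The maximality of $C$ gives $C'=C$. Hence $E$ splits, and there is an $F$-invariant homomorphism $\theta:\Gamma\wedge\Gamma^0\to A$ extending the projection $N\to A$.

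For $x\in G^0(k_n)$, the homomorphism $u\mapsto\theta({}^xu)\theta(u)^{-1}$ is $F^n$-invariant and trivial on $N$. It factors through $C(\bk)$, so it is trivial by (L). The second relation in \eqref{eq:relations} now shows that $x\mapsto\theta(g\wedge x)$ is a homomorphism on $\Gamma^0$, for each $g\in\Gamma$. It is invariant under a power of $F$, so it too is trivial. Thus $\theta$ is trivial, and so is $A$.
\end{proof}

Put $T=(\Gamma\wedge\Gamma)/\iota(N)$. This group inherits the action of $\Gamma$ and the map $\partial:T\to\Gamma$. By (E2) there is a Galois-equivariant exact sequence
\begin{equation}\label{eq:T}
\Hh_3(\pi)\to C(\bk)\to T\to\pi\wedge\pi\to1 .
\end{equation}
Let $B$ be the image of $\Hh_3(\pi)$ in $C(\bk)$. It lies in the kernel of $C\to D$, so it is finite and central.

By (E1), an element $u\in T$ acts on $(C/B)(\bk)$ by $v\mapsto\{\partial u,\partial v\}v$, which is a morphism. So Lemma~\ref{lem:groups} makes $T$ the group of points of a smooth $\bk$-group scheme with identity component $C/B$. The Galois group acts on $T$ with open stabilizers, extending its action on $(C/B)(\bk)$. By translation this action is a descent datum. It is effective, because each orbit of components is a finite union of quasi-projective varieties.

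\begin{definition}
The \emph{true commutator} of $G$ is the resulting smooth $k$-group scheme $\Gt$, with $\Gt(\bk)=T$, together with the homomorphism $\partial:\Gt\to G$.
\end{definition}

The construction commutes with finite extensions of $k$. If $G$ is connected, then $\Gt=C$ is the largest \'etale cover of $[G,G]$ to which the commutator lifts, and this is the true commutator of \cite{Kam}. If $G$ is \'etale or commutative, then $C=1$ and $T=\pi\wedge\pi$.

\subsection{Duality}\label{ssec:duality}

Consider the group
\[
\cZ(G)=\{(g,t)\in\Gamma\times T: F(g)=g\,\partial t\},\qquad
(g,t)(g',t')=\bigl(gg',\,{}^{g'^{-1}}t\cdot t'\bigr).
\]
By (E1), the map $\beta(v)=(\partial v,v^{-1}F(v))$ is a homomorphism $T\to\cZ(G)$, and
\begin{equation}\label{eq:beta}
(g,t)\,\beta(v)=\bigl(g\,\partial v,\ v^{-1}tF(v)\bigr).
\end{equation}
We define $\cA(G)=\Hh^0(\W,\Gt\to G)$ to be the set of cosets $\cZ(G)/\beta(T)$. One may think of it as the set of rational points, in the sense of Weil, of the quotient stack $[G/\Gt]$. There is a natural map $G(k)\to\cA(G)$, $g\mapsto(g,1)$.

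Let $(\tG,\tF)$ be an equivariant extension of $G$ by $A$. The map $\kappa:\Gamma\wedge\Gamma\to\tG$ of (E3) commutes with Frobenius and sends $\iota(N)$ into $A$. By Proposition~\ref{prop:N} it kills $\iota(N)$, so it factors through $T$. Define $\tau:\cZ(G)\to A$ by
\[
\tF(\tilde g)=\tau(g,t)\,\tilde g\,\kappa(t).
\]
Since $\kappa({}^gt)=\tilde g\kappa(t)\tilde g^{-1}$, the map $\tau$ is a homomorphism. Taking $\tilde g=\kappa(v)$ shows that it kills $\beta(T)$. Its restriction to $G(k)$ is the trace. Its formation is compatible with Baer sums and with pushouts. For a character sheaf $\cL$ we write $\tau_\cL$ for the map attached to $S_G(\cL)$.

\begin{theorem}\label{thm:duality}
The subgroup $\beta(T)$ is normal in $\cZ(G)$, the group $\cA(G)$ is abelian, and $\cL\mapsto\tau_\cL$ is an isomorphism $\CSiso{G}\to\cA(G)^*$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the free group on $\Gamma\times\ZZ$, with $F(g,i)=(F(g),i+1)$. Let $R$ be the kernel of the equivariant map $\Phi\to\Gamma$, $(g,i)\mapsto g$. Put $U=\Phi/[\Phi,R]$ and $P=R/[\Phi,R]$. By (E3) we may identify $[U,U]$ with $\Gamma\wedge\Gamma$. Since $\W$ permutes the generators freely, $U^\ab$ is a free $\ZZ[\W]$-module. In particular, $F-1$ is injective on $U^\ab$.

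The group $U'=U/(F-1)P$ is an equivariant extension of $G$ by the coinvariants $P_\W$. Let $\tau':\cZ(G)\to P_\W$ be the associated homomorphism. If $u\in U$ lifts $g$ and $\hat t\in[U,U]$ lifts $t$, then $\tau'(g,t)$ is the class of $\hat t^{-1}u^{-1}F(u)$. We claim that
\[
\ker\tau'=\beta(T),\qquad \operatorname{im}\tau'=P':=\ker\bigl(P_\W\to(U^\ab)_\W\bigr).
\]
Suppose that $\hat t^{-1}u^{-1}F(u)=b^{-1}F(b)$ with $b\in P$. Then $v=ub^{-1}$ satisfies $v^{-1}F(v)=\hat t\in[U,U]$. The injectivity of $F-1$ on $U^\ab$ gives $v\in[U,U]$, so $(g,t)\in\beta(T)$. This determines the kernel. The image clearly lies in $P'$. Conversely, if $a\in P$ represents an element of $P'$, then $u^{-1}F(u)=\hat t\,a$ for some $u\in U$ and $\hat t\in[U,U]$. The image of $(u,\hat t)$ in $\Gamma\times T$ lies in $\cZ(G)$, and $\tau'$ sends it to the class of $a$. The claim follows, and so $\cA(G)\cong P'$.

By Theorem~\ref{thm:comparison} we may work with equivariant extensions by $\EEx$. Every character of $P'$ extends to a character $\psi$ of $P_\W$, and the pushout $\psi_*U'$ has $\tau=\psi\circ\tau'$. This proves surjectivity.

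For injectivity, let $(\tG,\tF)$ be an equivariant extension with trivial $\tau$. Sending each generator $(g,0)$ to a lift of $g$ determines an equivariant homomorphism $\Phi\to\tG$ over $\Gamma$. It factors through a map $f:U'\to\tG$, whose restriction to $P_\W$ is a character $\psi$ with $\psi\circ\tau'=\tau=1$. So $\psi$ is trivial on $P'$, and it extends to a character $\psi'$ of $(U^\ab)_\W$. The map $u\mapsto\psi'(u)^{-1}f(u)$ kills $P_\W$ and defines a splitting of $\tG$.
\end{proof}

\subsection{The dictionary}

For a group $\Delta$ with an action of $F$, let $\Hh^1(\W,\Delta)$ be the pointed set of classes in $\Delta$ for the relation $t\sim v^{-1}tF(v)$. Put
\[
K(\pi)=\ker\bigl(\Hh^1(\W,\pi\wedge\pi)\xrightarrow{\ \partial\ }\Hh^1(\W,\pi)\bigr),\qquad
Q(G)=\partial\bigl(\Gt(k)\bigr)/[G(k),G(k)].
\]
The proof below identifies $K(\pi)$ with the cokernel of $\pi^F\to\cA(\pi_0(G))$, which makes it an abelian group.

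\begin{theorem}\label{thm:main}
For every smooth group scheme $G$ over $k$ there is an exact sequence
\[
0\longrightarrow K(\pi)^*\longrightarrow\CSiso{G}\xrightarrow{\ \Tr_G\ }G(k)^*\longrightarrow Q(G)^*\longrightarrow0,
\]
whose last map is restriction. Pullback along $G\to\pi_0(G)$ identifies $\ker\Tr_{\pi_0(G)}$ with $\ker\Tr_G$. If $\pi$ is commutative, or if $F$ acts trivially on $\pi$, then $K(\pi)^*=\Hh^2(\pi,\EEx)^\W$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:duality}, $\Tr_G$ is dual to $G(k)\to\cA(G)$. An element $(g,1)$ equals $\beta(v)$ if and only if $g=\partial v$ and $F(v)=v$. So the kernel of $G(k)\to\cA(G)$ is $\partial(\Gt(k))$, which contains $[G(k),G(k)]$ because $\cA(G)$ is abelian. Hence the image of $\Tr_G$ consists of the characters trivial on $\partial(\Gt(k))$, and its cokernel is $Q(G)^*$.

An element $t\in T$ occurs in a pair $(g,t)\in\cZ(G)$ if and only if $\partial t$ is trivial in $\Hh^1(\W,\Gamma)$. In that case $g$ is unique up to left multiplication by $G(k)$. Together with \eqref{eq:beta}, this shows that $(g,t)\mapsto t$ induces a bijection
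\[
\operatorname{coker}\bigl(G(k)\to\cA(G)\bigr)\longrightarrow\ker\bigl(\Hh^1(\W,T)\to\Hh^1(\W,\Gamma)\bigr).
\]
The map $\Hh^1(\W,\Gamma)\to\Hh^1(\W,\pi)$ is bijective: it is clearly surjective, and (L) says that $t\sim yt$ for all $t\in\Gamma$ and $y\in\Gamma^0$. The same argument for $\Gt$, with \eqref{eq:T}, shows that $\Hh^1(\W,T)\to\Hh^1(\W,\pi\wedge\pi)$ is bijective. So the homomorphism $\cA(G)\to\cA(\pi_0(G))$ induces an isomorphism on cokernels, and both cokernels are $K(\pi)$. This homomorphism is dual to pullback of character sheaves, which proves the first two assertions.

If $\pi$ is commutative, then $\partial$ is trivial on $\pi\wedge\pi=\Hh_2(\pi)$, and $\cA(\pi_0(G))=\pi^F\times\Hh_2(\pi)_\W$. If $F$ acts trivially on $\pi$, then $\cA(\pi_0(G))=\pi^\ab\times\Hh_2(\pi)$ by (E3). In both cases $K(\pi)=\Hh_2(\pi)_\W$, whose dual is $\Hh^2(\pi,\EEx)^\W$.
\end{proof}

If $G$ is commutative, then $\partial$ is trivial and $\cA(G)=G(k)\times\Hh_2(\pi)_\W$. We recover the sequence \eqref{eq:CR} together with a splitting. In general the kernel is different, and the sequence need not split even over the image of $\Tr_G$.

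\begin{example}\label{eg:12}
Let $G$ be \'etale, with $\pi=\ZZ/3\ZZ\rtimes\ZZ/4\ZZ$ the dicyclic group of order $12$, and let $F$ act as conjugation by an element of order $3$. The Sylow subgroups of $\pi$ are cyclic, so $\Hh_2(\pi)=0$ and $T=[\pi,\pi]=\ZZ/3\ZZ$. Hence $\cA(G)=\pi^\ab=\ZZ/4\ZZ$. The group $G(k)$ is cyclic of order $6$, and its image in $\cA(G)$ has order $2$. The sequence of Theorem~\ref{thm:main} is
\[
0\to\ZZ/2\ZZ\to\ZZ/4\ZZ\to\ZZ/6\ZZ\to\ZZ/3\ZZ\to0 .
\]
\end{example}

\subsection{Quasicharacter sheaves}\label{ssec:quasi}

Let $X$ be a smooth group scheme over the ring of integers $\mathcal O$ of a local field with residue field $k$, and let $\mathfrak m$ be the maximal ideal. The Greenberg transforms $G_i$ of $X$ are smooth $k$-group schemes with $G_i(k)=X(\mathcal O/\mathfrak m^{i+1})$, and all have the component group $\pi$ of the special fibre \cite[\S4.3]{CR1}. The group of quasicharacters of $X(\mathcal O)$ is $\varinjlim G_i(k)^*$, and the group of isomorphism classes of quasicharacter sheaves \cite[\S4.4]{CR1} is $\varinjlim\CSiso{G_i}$. Passing to the limit in Theorem~\ref{thm:main} gives the following.

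\begin{corollary}
The trace of Frobenius on quasicharacter sheaves for $X$ has kernel $K(\pi)^*$. A quasicharacter of $X(\mathcal O)$ lies in its image if and only if it factors through $G_i(k)/\partial(G_i^{\mathrm{true}}(k))$ for some $i$.
\end{corollary}

\section{Base change}\label{sec:basechange}

We now study the cokernel of the trace of Frobenius over $k_n$ as $n$ grows. Recall from \eqref{eq:T} the finite quotient $B$ of $\Hh_3(\pi)$, which depends only on $\bar G$. We put
\[
O(G)=B^*\subseteq\Hh_3(\pi)^*=\Hh^3(\pi,\EEx).
\]
This group vanishes if $G$ is connected, or if $G^0$ is central in $G$. By (E2) it also vanishes if $\Gamma\to\pi$ has a homomorphic section.

\subsection{Rational commutators}

\begin{lemma}\label{lem:generate}
Suppose that $F$ acts trivially on $\pi$. For all large $n$, the group $C(k_n)$ is generated by the elements $\{g,x\}$ with $g\in G(k_n)$ and $x\in G^0(k_n)$.
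\end{lemma}

\begin{proof}
Using $\{\,,\}$ in place of $c$, we regard words as morphisms $f:X\to C$. They are defined over $k$, and each has a point $x_0\in X(\bk)$ with $f(x_0)=1$. Some word is dominant, so some word is surjective.

Work over $\bk$. For a surjective word $f$, let $Y_f$ be the normalization of $C$ in the separable closure of $\bk(C)$ in $\bk(X)$. Since $X$ is normal, $f$ factors through $Y_f$. Any other normal, connected, finite and generically \'etale cover of $C$ through which $f$ factors is dominated by $Y_f$. Choose $f$ so that the degree of $Y=Y_f$ is minimal, and let $e\in Y$ be the image of $x_0$.

Let $f':X'\to C$ be any word. The product $ff':X\times X'\to C$ is a surjective word. For $x'\in X'(\bk)$, the restriction of $X\times X'\to Y_{ff'}$ to $X\times\{x'\}$ induces a map $Y\to Y_{ff'}$ over right translation by $f'(x')$. By minimality it is an isomorphism. Taking $x'=x_0'$, we identify $Y_{ff'}$ with $Y$. Thus $ff'$ lifts to $Y$, with $(x_0,x_0')\mapsto e$. Restricting to $\{x_0\}\times X'$, we see that every word $f'$ lifts to $Y$.

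Now take $f'=f$. Since $f$ is surjective, every right translation of $C$ lifts to an automorphism of $Y$. So the generically \'etale map $Y\to C$ is \'etale. The generic fibre of $X\to Y$ is geometrically irreducible, and hence so is that of $X\times X\to Y\times Y$. The lift of $ff$ maps $X\times X$ to a component of the finite \'etale cover $(Y\times Y)\times_C Y$ of $Y\times Y$, and this component must therefore have degree one. So the multiplication of $C$ lifts to $Y$, with $(e,e)\mapsto e$. By Lemma~\ref{lem:groups}, $Y\to C$ is an \'etale isogeny. Every word lifts to it, so $Y=C$ by the maximality of $C$.

Thus $f$ has geometrically irreducible fibres over a dense open $k$-subscheme $V\subseteq C$ \cite[9.7.7]{EGA}. The Lang--Weil estimates \cite{LW} are uniform in this family. For large $n$ they show that $V(k_n)\subseteq f(X(k_n))$ and that $V(k_n)$ contains more than half of $C(k_n)$. Such a subset generates $C(k_n)$.
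\end{proof}

\subsection{The dictionary over large fields}

\begin{theorem}\label{thm:large}
Suppose that $F$ acts on $\pi$ with finite order $n_1$, as it does when $\pi$ is finitely generated.
\begin{enumerate}
\item For all large multiples $n$ of $n_1$, the trace of Frobenius for $G_{k_n}$ has kernel $\Hh^2(\pi,\EEx)$, and its cokernel embeds in $O(G)$. In particular, if $G$ is connected, then it is an isomorphism for all large $n$.
\item There is an integer $n_0$ such that, for all multiples $n$ of $n_0$, there is an exact sequence
\[
0\longrightarrow\Hh^2(\pi,\EEx)\longrightarrow\CSiso{G_{k_n}}\xrightarrow{\ \Tr\ }G(k_n)^*\longrightarrow O(G)\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $k$ by $k_{n_1}$, we may assume that $F$ acts trivially on $\pi$, hence also on $B$ and on $\pi\wedge\pi$. Theorem~\ref{thm:main} gives the kernel, and it remains to compute $Q(G_{k_n})$.

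Let $S_n$ be the image of $G(k_n)\wedge G(k_n)$ in $\Gt(k_n)$. It is a normal subgroup by (E1), and $\partial S_n=[G(k_n),G(k_n)]$. By (L), we have $G(k_n)/G^0(k_n)=\pi$. So (E2), applied to $G(k_n)$, shows that $S_n$ surjects onto $\pi\wedge\pi$, and that its intersection with $(C/B)(k_n)$ is the image of $G(k_n)\wedge G^0(k_n)$. For large $n$ this intersection is the image of $C(k_n)$, by Lemma~\ref{lem:generate}. Lang's theorem for $C$ then gives
\[
\Gt(k_n)/S_n\cong\operatorname{coker}\bigl(C(k_n)\to(C/B)(k_n)\bigr)\cong B .
\]
Let $M$ be the kernel of $\partial:T\to\Gamma$. Then
\[
Q(G_{k_n})\cong\Gt(k_n)/S_nM^{F^n}
\]
is a quotient of $B$ for large $n$. This proves (1).

For (2) it suffices to show that $M\subseteq S_n$ for all sufficiently divisible $n$. The endomorphism $F-1$ maps $M$ into the finite group $M\cap(C/B)(\bk)$, so $M^F$ has finite index in $M$. Also $S_1$ has finite index in $\Gt(k)$, since it surjects onto $\pi\wedge\pi$. Hence $M\cap S_1$ has finite index in $M$. The groups $S_n$ increase with divisibility and exhaust $T$, so one of them contains $M$.
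\end{proof}

\begin{example}\label{eg:unipotent}
Let $q=|k|$ and $r\geq1$, and let $G$ be affine $3$-space with the group law
\[
(x,y,z)(x',y',z')=\bigl(x+x',\ y+y',\ z+z'+(x^{q^r}-x)y'\bigr).
\]
Here $D$ is the $z$-axis. For fixed $x\notin k_r$, the map $y\mapsto[(x,0,0),(0,y,0)]$ is an isomorphism onto $\bar D$. So $C\to D$ has a section, and $\Gt=D$. Since $G(k_r)$ is commutative, $Q(G_{k_r})\cong k_r$. The threshold in Theorem~\ref{thm:large} is therefore unbounded among connected groups of dimension $3$.
\end{example}

\subsection{On the necessity of the third cohomology group}

\begin{example}
Let $k$ have odd characteristic, and let $G$ be the normalizer of the diagonal torus in $\SL_2$. The groups $G(k_n)$ are cyclic or dicyclic, so they have trivial Schur multiplier, and $\Hh_2(\Gamma)=0$. By (E3), $\partial$ identifies $T$ with $[\Gamma,\Gamma]=\Gamma^0$. Thus $\partial(\Gt(k_n))=k_n^\times$, whereas $[G(k_n),G(k_n)]$ is the subgroup of squares. For every $n$, only two of the four characters of $G(k_n)$ come from character sheaves, and $O(G)=\Hh^3(\ZZ/2\ZZ,\EEx)$.
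\end{example}

The same can happen for any finite component group. So no smaller group depending only on $\pi$ can replace $\Hh^3(\pi,\EEx)$ in Theorem~\ref{thm:large}.

\begin{proposition}\label{prop:optimal}
For every finite group $\pi$ there is a smooth affine group $G$ over $k$, with commutative identity component and constant component group $\pi$, such that $\Hh^3(\pi,\EEx)$ embeds in the cokernel of the trace of Frobenius over every $k_n$. In particular, $O(G)=\Hh^3(\pi,\EEx)$.
\end{proposition}

\begin{proof}
Let $J=\Hh_3(\pi)$, a finite abelian group. Choose a normalized cocycle $\omega\in Z^3(\pi,J)$ whose class induces the identity map $\Hh_3(\pi)\to J$. Embed $J$ in $V_0(k)$, where $V_0$ is a suitable product of tori and truncated Witt groups. Let $V'$ be the group of maps $\pi\to V_0$, with $\pi$ acting by translation. Embed $J$ in $V'$ as constant maps, and put $V=V'/J$.

The $\pi$-module $V'(k)$ is coinduced, so $\omega=d\alpha'$ for some normalized $2$-cochain $\alpha'$ with values in $V'(k)$. Its image $\alpha$ in $V(k)$ is a cocycle. Let $G$ be the extension of $\pi$ by $V$ defined by $\alpha$.

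Fix $n$, and let $\delta:V(k_n)\to J$ be the trace of the extension $V'\to V$ over $k_n$. It is $\pi$-invariant and kills the values of $\alpha$. Hence $(v,a)\mapsto\delta(v)$ is a homomorphism $G(k_n)\to J$, which we also call $\delta$.

Suppose that $\psi\in J^*$ and that $\psi\circ\delta$ is the trace of an equivariant extension $\tG$ of $G_{k_n}$. By Proposition~\ref{prop:injective}, the preimage $\tilde V$ of $V(\bk)$ in $\tG$ is the pushout $\psi_*V'(\bk)$, which is abelian. The group $\pi$ acts on $\tilde V$ in two ways: by conjugation in $\tG$, and through $V'$. Both actions commute with Frobenius, and they agree on $\EEx$ and on $V(\bk)$. So they coincide, by (L).

Thus $\tG$ is an extension of $\pi$ by this module, and it is given by a cocycle $\gamma$ lifting $\alpha$. The cochain $\alpha'-\gamma$, formed in $\tilde V$, takes values in $\EEx$, and its coboundary is $\psi\circ\omega$. But the class of $\psi\circ\omega$ corresponds to $\psi$ under $\Hh^3(\pi,\EEx)=J^*$. Hence $\psi=1$.

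So $\psi\mapsto\psi\circ\delta$ embeds $\Hh^3(\pi,\EEx)$ in the cokernel of the trace over $k_n$. The last assertion follows from Theorem~\ref{thm:large} by comparing orders.
\end{proof}

\end{document}
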